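\documentclass[10pt]{amsart}
\usepackage{amscd, amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}

\title{Symplectic Periods for $\U(n,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which members of the Arthur packets of the $p$-adic group $\U(n,n)$ have a nonzero $\Sp_{2n}$-invariant linear form. This proves a conjecture of Dijols and Prasad, together with their prediction that no tempered representation has such a form.
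\end{abstract}

\maketitle

\section{\bf Introduction}

Let $E/F$ be a quadratic extension of non-archimedean local fields of characteristic zero, and let $W_n$ be a symplectic $F$-space of dimension $2n$. The form on $W_n$ extends to $W_n\otimes E$ both as a skew-Hermitian form and as a symplectic form. This gives the following diagram of groups:
\[
\begin{CD}
G_n=\U(n,n) @>>> \GL_{2n}(E)\\
@AAA @AAA\\
H_n=\Sp(W_n) @>>> \Sp_{2n}(E).
\end{CD}
\]
A smooth representation of a group in the top row is {\em distinguished} if it has a nonzero linear form invariant under the group below it. The distinguished unitary representations of $\GL_{2n}(E)$ were found by Offen and Sayag \cite{OS1,OS2,OS3}. Dijols and Prasad \cite{DP} conjectured that an $L$-packet of $G_n$ attached to an Arthur parameter has a distinguished member exactly when its base change is distinguished. In particular, they predicted that tempered representations are never distinguished.

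To state our result, write $S_a$ for the irreducible $a$-dimensional representation of $\SL_2(\C)$. An Arthur parameter of $G_n$ is a conjugate-symplectic representation
\begin{equation}\label{E:psi}
\psi=\bigoplus_i \rho_i\boxtimes S_{a_i}\boxtimes S_{b_i}
\end{equation}
of $W_E\times\SL_2(\C)\times\SL_2(\C)$ of dimension $2n$, the last factor being Arthur's $\SL_2$. We regard $\rho_i$ as a unitary supercuspidal representation of $\GL_{d_i}(E)$, and we call $\psi$ {\em even} if all the $b_i$ are even. The Arthur packet $\Pi_\psi$ contains the $L$-packet $\Pi_{\phi_\psi}$.

\begin{Thm}\label{T:summary}
Let $n\geq1$.

\noindent (i) No irreducible tempered representation of $G_n$ is distinguished.

\noindent (ii) If $\psi$ is not even, then no member of $\Pi_\psi$ is distinguished.

\noindent (iii) If $\psi$ is even, then $\Pi_{\phi_\psi}$ consists of one representation $\pi(\psi)$. This representation is distinguished, and no other member of $\Pi_\psi$ is.

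\noindent (iv) The $L$-packet $\Pi_{\phi_\psi}$ has a distinguished member if and only if its base change to $\GL_{2n}(E)$ is distinguished.
\end{Thm}

Part (i) does not use the endoscopic classification. The other parts use Mok's theorems \cite{Mok}, recalled in \S\ref{S:Mok}, and inherit the hypotheses of that work. We do not treat archimedean fields.

Several cases were known. The supercuspidal case of (i) is due to Dijols--Prasad \cite{DP} and Mitra--Offen \cite{MO1}, and \cite{DP} also treats $n=2$ by theta correspondence. In \cite{MO2}, Mitra and Offen proved (i) for a large family of representations and studied several non-tempered families. They also showed that (iv) fails for $L$-packets which are not of Arthur type. Morimoto \cite{Mor} obtained symplectic periods on Langlands quotients of the kind which arise when all $b_i=2$. To our knowledge, both (i) and (iv) were open in general.

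Our method resembles the one used by Gan and Takeda \cite{GT} to compute theta lifts for $\mathrm{GSp}_4$: one filters a module of coinvariants by orbits, and eliminates all but one of the graded pieces by comparing central characters. We apply it to the Klingen mirabolic analysis of \cite{DP}, and to the Weil representation of $\OO(1,1)\times H_n$. The Weyl element of $\OO(1,1)$ then converts a mirabolic period into a symplectic period; compare the use of the Fourier transform in \cite{JR}. The elimination succeeds when the $a_i$ are very large. We then lower the $a_i$, following an idea from M\oe glin's construction of Arthur packets \cite{Moe}.

\section{\bf Representations of $\GL_j(E)$ and $G_n$}\label{S:reps}

All representations are complex and smooth. We write $\tau_1\times\tau_2$ and $\tau\rtimes\sigma$ for normalized parabolic induction, $\nu=|\det|_E$, and $\tau^*$ for the conjugate contragredient of $\tau$. The trivial representation of the trivial group $G_0$ is denoted by $1$. If $\pi\hookrightarrow\tau\rtimes\sigma$ with $\pi,\tau,\sigma$ irreducible, then $\pi$ is a quotient of $\tau^*\rtimes\sigma$, by the involution of \cite[Ch.~4]{MVW}.

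For an irreducible representation $\tau$ of $\GL_j(E)$ with central character $\omega_\tau$, define $e(\tau)$ by
\[ |\omega_\tau(\alpha)|=|\alpha|_F^{e(\tau)}\qquad(\alpha\in F^\times). \]
Thus $e(\rho\nu^x)=2dx$ if $\rho$ is a unitary representation of $\GL_d(E)$.

We say that $\tau_1\otimes\cdots\otimes\tau_l\otimes\sigma$ {\em occurs in} a representation $\Pi$ of $G_n$ if it is an irreducible subquotient of the normalized Jacquet module of $\Pi$ with respect to a standard Levi subgroup
\[ \GL_{j_1}(E)\times\cdots\times\GL_{j_l}(E)\times G_{n-j_1-\cdots-j_l},\qquad j_s\geq1. \]
In this situation, put $n_s=n-j_1-\cdots-j_{s-1}$ and define the {\em weight} of the $s$-th step to be
\begin{equation}\label{E:weight}
c_s=e(\tau_s)-j_s+2n_s.
\end{equation}

\subsection{\bf Speh representations.}
Let $\rho$ be unitary supercuspidal, and let $\delta$ be the discrete series representation attached to $\rho\boxtimes S_a$. The Speh representation $u(\rho,a,b)$ is the unique irreducible submodule of
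\[ \delta\nu^{(1-b)/2}\times\delta\nu^{(3-b)/2}\times\cdots\times\delta\nu^{(b-1)/2}. \]
We picture it as a rectangle with $b$ rows and $a$ columns, in which the box in row $r$ and column $t$ has the label
\[ \rho\nu^{(a-b)/2+r-t}. \]
The rows are its segments in the Langlands classification, and the columns are its segments in the Zelevinsky classification. We write $Z[x,y]$ for the unique irreducible submodule of $\rho\nu^x\times\rho\nu^{x+1}\times\cdots\times\rho\nu^y$.

For Young diagrams $\mu\subset\lambda$ in the rectangle, let $L(\lambda/\mu)$ be the irreducible representation whose Langlands segments are the rows of $\lambda/\mu$. We shall use the following known facts.

\begin{Lem}\label{L:Speh}
(a) {\rm(Kret--Lapid \cite{KL})} The constituents of the Jacquet modules of $u(\rho,a,b)$ are the representations $L(\lambda^1/\lambda^0)\otimes L(\lambda^2/\lambda^1)\otimes\cdots$, where $\emptyset=\lambda^0\subset\lambda^1\subset\cdots$ is a chain ending with the whole rectangle.

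(b) {\rm(Zelevinsky \cite{Z})} $L(\lambda/\mu)$ is generic if and only if its rows are unlinked, that is, $\lambda_{r+1}\leq\mu_r$ for all $r$.

(c) {\rm(Tadi\'c \cite{T})} If a product of twists of Speh representations is reducible, then it has two factors such that each of the four corner exponents of the first is larger than the corresponding corner exponent of the second.
\end{Lem}

\subsection{\bf The representation $\pi(\psi)$.}
For $\psi$ as in \eqref{E:psi}, the base change of $\Pi_{\phi_\psi}$ is the irreducible unitary representation
\[ u(\psi)=\prod_i u(\rho_i,a_i,b_i), \]
where $\prod$ denotes parabolic induction. We call the summands of $\psi$ its {\em blocks}.

If $\psi$ is even, the first $b_i/2$ rows of the rectangles give the representation
\[ L_\psi=\prod_i u(\rho_i,a_i,b_i/2)\,\nu^{-b_i/4} \]
of $\GL_n(E)$. The last row of the $i$-th factor has the corner exponents $a_i/2-1$ and $-a_i/2$. These move in opposite directions with $a_i$, so $L_\psi$ is irreducible by Lemma \ref{L:Speh}(c). The parameter $\phi_\psi$ has no tempered summand. By the Langlands classification, $\Pi_{\phi_\psi}$ therefore consists of the unique irreducible submodule
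\[ \pi(\psi)\hookrightarrow L_\psi\rtimes1. \]

\section{\bf A Result of Mok}\label{S:Mok}

We recall what we need from \cite[Thms.~2.5.1 and 3.2.1, \S3.4, \S8.4]{Mok}.

\begin{Thm}\label{T:Mok}
The packet $\Pi_\psi$ is a finite multiset of irreducible representations, each equipped with a character $\langle\cdot,\pi\rangle$ of a finite abelian group $\mathcal S_\psi$. It has the following properties.

\noindent (i) It contains $\Pi_{\phi_\psi}$.

\noindent (ii) For each $s\in\mathcal S_\psi$, there is a decomposition $\psi=\psi'\oplus\psi''$ such that the virtual character $\sum_\pi\langle s,\pi\rangle\pi$ is the endoscopic transfer of $\Sigma_{\psi'}\otimes\Sigma_{\psi''}$. Here $\Sigma_{\psi'}$ is the stable virtual character of a quasi-split unitary group whose twisted transfer is the twisted character of $u(\psi')$, and likewise for $\psi''$.

\noindent (iii) If $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$ and $\pi_0\in\Pi_{\psi_0}$, then the constituents of $u(\psi_1)\rtimes\pi_0$ belong to $\Pi_\psi$.
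\end{Thm}

We use (ii) only to bound Jacquet modules. Write $L_i(\lambda/\mu)$ for the representation attached to a skew diagram in the $i$-th rectangle, and $L_i'(\lambda/\mu)$ for the one obtained on replacing $\rho_i$ by $\rho_i^*$.

Call a representation $\pi$ of $G_n$ {\em $\psi$-bounded} if, whenever $\tau_1\otimes\cdots\otimes\tau_l\otimes\sigma$ occurs in $\pi$, there are two chains of Young diagrams
\[ \emptyset=\lambda_i^0\subset\cdots\subset\lambda_i^l\qquad\text{and}\qquad\emptyset=\kappa_i^0\subset\cdots\subset\kappa_i^l \]
in the $i$-th rectangle, for each $i$, with the following two properties. Firstly, $\tau_s$ is a constituent both of $\prod_iL_i(\lambda_i^s/\lambda_i^{s-1})$ and of $\prod_iL'_i(\kappa_i^s/\kappa_i^{s-1})$. Secondly,
\begin{equation}\label{E:overlap}
(\lambda_i^l)_r+(\kappa_i^l)_{b_i+1-r}\leq a_i\qquad\text{for all $i$ and $r$.}
\end{equation}
The inequality says that $\lambda_i^l$ does not meet the diagram obtained by turning $\kappa_i^l$ through a half turn.

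\begin{Cor}\label{C:bounded}
Every member of $\Pi_\psi$ is $\psi$-bounded.
\end{Cor}

\begin{proof}
Suppose that $\tau_1\otimes\cdots\otimes\tau_l\otimes\sigma$ occurs in $\pi\in\Pi_\psi$. By Fourier inversion on $\mathcal S_\psi$, the sum of the members of $\Pi_\psi$ having the same character as $\pi$ is a linear combination of the transfers in Theorem \ref{T:Mok}(ii). This sum is a true representation. Hence $\tau_1\otimes\cdots\otimes\tau_l\otimes\sigma$ has a nonzero coefficient in the Jacquet module of one of the transfers.

Jacquet modules are compatible with ordinary and twisted transfer (\cite{H}, \cite[Appendix C]{X}). More precisely, the Jacquet module of the transfer of $\Sigma_{\psi'}\otimes\Sigma_{\psi''}$ is a sum of transfers of Jacquet modules of $\Sigma_{\psi'}\otimes\Sigma_{\psi''}$, and on the general linear factors the transfer is parabolic induction. So there are terms $\tau_1'\otimes\cdots\otimes\tau'_l\otimes\sigma'$ and $\tau_1''\otimes\cdots\otimes\tau''_l\otimes\sigma''$ in Jacquet modules of $\Sigma_{\psi'}$ and $\Sigma_{\psi''}$ such that $\tau_s$ is a constituent of $\tau'_s\times\tau''_s$. We allow factors of degree zero here, and we absorb into $\tau_s'$ and $\tau_s''$ the characters which define the $L$-embeddings.

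The part of the Jacquet module of $\Sigma_{\psi'}$ with general linear component $\tau'_1\otimes\cdots\otimes\tau'_l$ is nonzero and stable, so its twisted transfer is nonzero. It follows that a Jacquet module of $u(\psi')$ has a constituent
\[ \tau_1'\otimes\cdots\otimes\tau_l'\otimes\xi\otimes\tau_l'^*\otimes\cdots\otimes\tau_1'^*. \]
The same holds for $\psi''$. Now apply the geometric lemma \cite{BZ} and Lemma \ref{L:Speh}(a). The first $l$ factors give the chains $\lambda_i^s$. The last $l$ factors give the chains $\kappa_i^s$, because a half turn of the rectangle changes the sign of every exponent.
\end{proof}

\section{\bf The Main Results}

Theorem \ref{T:summary} will follow from the next three theorems. The first holds for all representations of finite length.

\begin{Thm}\label{T:chain}
Let $\Pi$ be a distinguished representation of $G_n$ of finite length. Then some $\tau_1\otimes\cdots\otimes\tau_l\otimes1$, with $j_1+\cdots+j_l=n$, occurs in $\Pi$ such that every $\tau_s$ is generic and every step has weight $0$.
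\end{Thm}

\begin{Thm}\label{T:necessary}
Let $\pi$ be irreducible, $\psi$-bounded and distinguished. Then $\psi$ is even and $\pi=\pi(\psi)$.
\end{Thm}

\begin{Thm}\label{T:exist}
If $\psi$ is even, then $\pi(\psi)$ is distinguished.
\end{Thm}

\section{\bf Proof of Theorem \ref{T:chain}}

\subsection{\bf Jacquet modules.}
Fix a symplectic basis $\{v_1,\dots,v_n,v_1^*,\dots,v_n^*\}$ of $W_n$ and a uniformizer $\varpi$ of $F$, and write $|\cdot|=|\cdot|_F$. Let $R_n\subset H_n$ be the stabilizer of the vector $v_1$. Let $t_j\in H_n$ multiply $v_1,\dots,v_j$ by $\varpi$ and $v_1^*,\dots,v_j^*$ by $\varpi^{-1}$, and fix the other basis vectors. Then $t_1$ normalizes $R_n$, so it acts on the coinvariants $\Pi_{R_n}$.

Suppose that an operator on a vector space $V$ is killed by a nonzero polynomial. We write $V[c]$ for the sum of the generalized eigenspaces whose eigenvalues have absolute value $|\varpi|^c$. The functor $V\mapsto V[c]$ is exact.

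For $\Pi$ of finite length and $1\leq j\leq n$, take the normalized Jacquet module of $\Pi$ with respect to $\GL_j(E)\times G_{n-j}$, and then its Whittaker coinvariants for $\GL_j(E)$. The result is a representation $D^j\Pi$ of $G_{n-j}$ of finite length. The action of $t_j$ decomposes it as
\[ D^j\Pi=\bigoplus_cD^j_c\Pi, \]
where the constituents of $D^j_c\Pi$ are the $\sigma$ such that $\tau\otimes\sigma$ occurs in $\Pi$ for some generic $\tau$ with $e(\tau)-j+2n=c$. The following proposition is proved in the appendix.

\begin{Prop}\label{P:jacquet}
Let $n\geq1$. The operator $t_1$ on $\Pi_{R_n}$ is killed by a nonzero polynomial. For each $c$, we have:

\noindent (i) The space $\Pi_{R_n}[c]$ has a filtration whose $j$-th graded piece, for $1\leq j\leq n$, is a quotient of $(D^j_c\Pi)_{H_{n-j}}$.

\noindent (ii) If $D^{j'}_c\Pi=0$ for all $j'\neq j$, then $\Pi_{R_n}[c]\cong(D^j_c\Pi)_{H_{n-j}}$.
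\end{Prop}

\subsection{\bf Proof of Theorem \ref{T:chain}.}
We use induction on $n$, the case $n=0$ being trivial. The map $\Pi_{R_n}\to\Pi_{H_n}$ is surjective and $t_1$ acts trivially on its target. Hence $\Pi_{R_n}[0]\neq0$. By Proposition \ref{P:jacquet}(i), some $D^j_0\Pi$ is distinguished, and so is one of its irreducible constituents $\sigma$. Thus $\tau_1\otimes\sigma$ occurs in $\Pi$ with $\tau_1$ generic and $c_1=0$. Now apply the induction hypothesis to $\sigma$. \qed

\section{\bf Proof of Theorem \ref{T:necessary}}

\subsection{\bf The weight of a step.}
Let $\pi$ be $\psi$-bounded, and suppose that $\tau_1\otimes\cdots\otimes\tau_l\otimes\sigma$ occurs in $\pi$ with all $\tau_s$ generic. Since $2n=\sum_id_ia_ib_i$, formula \eqref{E:weight} becomes
\begin{equation}\label{E:sum}
c_s=\sum_id_i\,w_i(\lambda_i^{s-1},\lambda_i^s),
\end{equation}
where, for a block with $b$ rows and $a$ columns,
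\[ w(\mu,\lambda)=ab-2|\mu|+\sum_{(r,t)\in\lambda/\mu}(a-b+2r-2t-1). \]
The same formula holds with the $\kappa_i^s$ in place of the $\lambda_i^s$.

Each $L_i(\lambda_i^s/\lambda_i^{s-1})$ is generic, because their product has a generic constituent. Suppose that $\mu=(a^k,x)$ consists of $k$ full rows and one row of length $x$, and put $\beta=b-2k$. By Lemma \ref{L:Speh}(b), the next diagram is
\[ \lambda=(a^k,a-u,y),\qquad\text{with $0\leq u\leq a-x$ and $0\leq y\leq x$.} \]
The new boxes in rows $k+1$ and $k+2$ contribute $(a-u-x)(u-x-\beta)$ and $y(a-\beta+2-y)$ to $w$, while $ab-2|\mu|=a\beta-2x$. Adding these, we obtain
\begin{equation}\label{E:w}
w(\mu,\lambda)=u(a+\beta-u)+g(y)-g(x),\qquad g(z)=z(a-\beta+2-z).
\end{equation}

We call a block {\em exhausted} once $b$ is even and both of its diagrams equal $(a^{b/2})$. By \eqref{E:overlap}, they stay the same at all later steps, and the block then contributes $0$ to \eqref{E:sum}.

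\begin{Lem}\label{L:rigid}
Suppose that $c_1=\cdots=c_k=0$. Then for each $i$, either $b_i\geq2k$ and $\lambda_i^k=\kappa_i^k=(a_i^k)$, or $b_i$ is even, $b_i<2k$ and the block is exhausted.
\end{Lem}

\begin{proof}
Assume the statement for $k-1$. A block which is not exhausted after $k-1$ steps has $x=0$ and $\beta\geq1$. By \eqref{E:w}, it has $w=u(a+\beta-u)\geq0$ at the $k$-th step, with equality only if $u=0$. Since $c_k=0$, both chains acquire a full row in every such block. Then \eqref{E:overlap} gives $2k\leq b_i$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{T:necessary}.}
Take the sequence $\tau_1,\dots,\tau_l$ given by Theorem \ref{T:chain}. Since $j_1+\cdots+j_l=n$, we have $\sum_id_i(|\lambda_i^l|+|\kappa_i^l|)=2n$. Together with \eqref{E:overlap}, this gives
\begin{equation}\label{E:full}
|\lambda_i^l|+|\kappa_i^l|=a_ib_i\qquad\text{for all $i$.}
\end{equation}
By Lemma \ref{L:rigid}, every $b_i$ is even and $\lambda_i^l=(a_i^{b_i/2})$. Thus $\psi$ is even and $\sum_se(\tau_s)=e(L_\psi)$.

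Consider the Jacquet module of $\pi$ along the Siegel parabolic subgroup. Its direct summand on which $e=e(L_\psi)$ is nonzero, by what we have just shown. Any constituent $\tau$ of this summand lies in some $\prod_iL_i(\lambda_i)$, and
\[ e(\tau)=\sum_id_i\sum_{r=1}^{b_i}\Big((\lambda_i)_r\big(a_i-(\lambda_i)_r\big)+(\lambda_i)_r(2r-b_i-1)\Big). \]
The term indexed by $r$ has its unique minimum at $(\lambda_i)_r=a_i$ if $r\leq b_i/2$, and at $(\lambda_i)_r=0$ otherwise. Hence $e(\tau)=e(L_\psi)$ forces $\tau=L_\psi$. The Jacquet module therefore has $L_\psi$ as a quotient. By Frobenius reciprocity, $\pi\hookrightarrow L_\psi\rtimes1$, so $\pi=\pi(\psi)$. \qed

\section{\bf Proof of Theorem \ref{T:exist}}

\subsection{\bf The Weil representation.}
The Weil representation of $\OO(1,1)\times H_n$ can be realized on the Schwartz space $S(W_n)$. The torus of $\OO(1,1)$ acts by normalized dilations, and a Weyl element acts by the symplectic Fourier transform $\mathcal F$. This gives a partial converse to Theorem \ref{T:chain}. Below, $\HH_i$ denotes the $i$-th derived functor of coinvariants.

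\begin{Prop}\label{P:Weil}
Let $\Pi$ be a representation of $G_n$ of finite length, with $n\geq1$. Suppose that
\begin{itemize}
\item[(a)] $D^{j'}_0\Pi=0$ for all $j'\neq j$;
\item[(b)] none of the representations $D^{j'}_{2n}\Pi$, for $1\leq j'\leq n$, is distinguished.
\end{itemize}
Then $\Pi_{H_n}\cong(D^j_0\Pi)_{H_{n-j}}$.
\end{Prop}

\begin{proof}
Put $M=(\Pi\otimes S(W_n))_{H_n}$. We have $W_n\smallsetminus\{0\}=H_n/R_n$, and both groups are unimodular. Evaluation at $0$ thus gives an exact sequence
\[ \HH_1(H_n,\Pi)\longrightarrow\Pi_{R_n}\longrightarrow M\longrightarrow\Pi_{H_n}\longrightarrow0. \]
Here $(\Pi\otimes S(W_n\smallsetminus\{0\}))_{H_n}$ is identified with $\Pi_{R_n}$ by
\[ v\otimes\varphi\longmapsto\int_{H_n/R_n}\varphi(hv_1)\,h^{-1}v\,dh. \]
The operator $(T\varphi)(w)=|\varpi|^{2n}\varphi(\varpi w)$ acts on the whole sequence. It acts as the scalar $|\varpi|^{2n}$ on $\HH_1(H_n,\Pi)$ and on $\Pi_{H_n}$. The substitution $h\mapsto ht_1^{-1}$ shows that it acts as $t_1$ on $\Pi_{R_n}$.

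Since $2n\neq0$, hypothesis (a) and Proposition \ref{P:jacquet}(ii) give
\[ M[0]\cong\Pi_{R_n}[0]\cong(D^j_0\Pi)_{H_{n-j}}. \]
Hypothesis (b) and Proposition \ref{P:jacquet}(i) give $\Pi_{R_n}[2n]=0$, so that $M[2n]\cong\Pi_{H_n}$. Finally, $\mathcal F$ commutes with $H_n$ and satisfies $\mathcal FT\mathcal F^{-1}=|\varpi|^{2n}T^{-1}$. It therefore maps $M[0]$ isomorphically onto $M[2n]$.
\end{proof}

\subsection{\bf Induced representations.}
We also need the following instance of two standard results on symmetric spaces; see also \cite{MO2}.

\begin{Lem}\label{L:induced}
Let $\tau$ and $\sigma$ be irreducible representations of $\GL_k(E)$ and $G_{n-k}$.

\noindent (i) If $\tau$ and $\sigma$ are distinguished (so $k$ is even), then so is $\tau\rtimes\sigma$.

\noindent (ii) If $\tau\rtimes\sigma$ is distinguished, then there are a decomposition $k=k_1+k_2+k_3$ and a constituent $\tau_1\otimes\tau_2\otimes\tau_3$ of the corresponding Jacquet module of $\tau$ with the following properties. One has $e(\tau_1)=k_1$, and the Jacquet module of $\sigma$ with respect to $\GL_{k_2}(E)\times G_{n-k-k_2}$ has a constituent $\nu\tau_2^*\otimes\sigma'$ with $\sigma'$ distinguished.
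\end{Lem}

\begin{proof}
Let $X\subset W_n\otimes E$ be a $k$-dimensional subspace which is isotropic for the skew-Hermitian form. Put $X_1=X\cap\overline X$, and let $X_2\supset X_1$ be the radical of the symplectic form on $X$. By Witt's theorem, the $H_n$-orbit of $X$ is determined by the dimensions $k_1,k_2,k_3$ of $X_1$, $X_2/X_1$ and $X/X_2$.

The orbit with $k_1=k_2=0$ is open. For $X$ in this orbit, the parabolic subgroups stabilizing $X$ and $\overline X$ are opposite, and the stabilizer of $X$ in $H_n$ is $\Sp_k(E)\times H_{n-k}$. So (i) follows from \cite{BD}, on taking the leading term of the meromorphic family of invariant forms constructed there.

In general, let $Q\subset G_n$ be the parabolic subgroup stabilizing the flag $X_1\subset X_2\subset X\subset X+\overline X_2$, and put $n'=n-k-k_2$. Then $Q\cap H_n$ has the Levi factor
\[ \GL_{k_1}(F)\times\GL_{k_2}(E)\times\Sp_{k_3}(E)\times H_{n'}, \]
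where $g_2\in\GL_{k_2}(E)$ is embedded as $(g_2,\overline g_2)$. On the scalar $\alpha\in F^\times$ in the first factor, the modulus characters $\delta_{Q\cap H_n}$ and $\delta_Q^{1/2}$ are the powers of $|\alpha|$ with exponents $k_1(2n-k_1+1)$ and $k_1(2n-k_1)$. On the scalar $\alpha$ in the second factor, the exponents are $k_2(4n'+4k_2+2k_3+2)$ and $k_2(4n'+4k_2+2k_3)$. Hence
\[ \delta_{Q\cap H_n}\delta_Q^{-1/2}=|\det g_1|_E^{1/2}\,|\det g_2|_E. \]
By the geometric lemma \cite[Thm.~4.2]{O}, for some orbit the Jacquet module of $\tau\otimes\sigma$ has a nonzero form transforming by this character. This gives (ii).
\end{proof}

\subsection{\bf Proof of Theorem \ref{T:exist}.}
Let $\psi$ be even. We say that $\psi$ has {\em good parity} if each block is conjugate-symplectic. In that case $\rho_i^*=\rho_i$, and changing any $a_i$ by an even integer gives another parameter of good parity. We treat three cases in turn.

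\vskip 5pt
\noindent{\bf \underline{Widely spaced parameters}}
\vskip 5pt

Suppose that
\begin{equation}\label{E:spaced}
a_1\geq C\qquad\text{and}\qquad a_{i+1}\geq Ca_i^2,
\end{equation}
where $C$ is sufficiently large. Both $C$ and the implied constants below depend only on the $d_i$ and $b_i$. We use \eqref{E:spaced} through the following observation.

\begin{itemize}
\item[($*$)] Let $w_i=O(a_i^2)$ be integers with $\sum_id_iw_i=0$. Suppose that, for each $i$, either $|w_i|\geq a_i/2$, or $w_i$ is nonnegative and $O(1)$. Then all the $w_i$ vanish.
\end{itemize}

\noindent Indeed, the last term with $|w_i|\geq a_i/2$ would outweigh all the others, so there is no such term.

Put $j_k=\sum_{b_i\geq2k}d_ia_i$ and $K=\max_ib_i/2$, and define
\[ \Pi_0=\pi(\psi),\qquad\Pi_k=D^{j_k}_0\Pi_{k-1}\quad(1\leq k\leq K). \]
Thus $\Pi_k$ is a representation of $G_{n_{k+1}}$, and $n_{K+1}=0$.

We first note that $\Pi_K\neq0$. The Siegel Jacquet module of $\pi(\psi)$ has the quotient $L_\psi$. By Lemma \ref{L:Speh}(a), a Jacquet module of $L_\psi$ has a constituent $\tau_1\otimes\cdots\otimes\tau_K$ in which $\tau_k$ is the generic constituent of the product of the $k$-th rows of the blocks with $b_i\geq2k$. By \eqref{E:w}, all these steps have weight $0$.

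It therefore suffices to check the hypotheses of Proposition \ref{P:Weil} for each $\Pi_k$ with $k<K$. Since $\pi(\psi)$ is $\psi$-bounded, hypothesis (a) holds with $j=j_{k+1}$ by Lemma \ref{L:rigid}.

Suppose that (b) fails. Applying Theorem \ref{T:chain} to a distinguished constituent, we find some $\tau_1\otimes\cdots\otimes\tau_l\otimes1$ occurring in $\pi(\psi)$, with all $\tau_s$ generic and
\[ c_{k+1}=2n_{k+1},\qquad c_s=0\quad\text{for $s\neq k+1$.} \]
We follow the two chains of diagrams, ignoring exhausted blocks. The analysis is the same for both chains.

After $k$ steps, each diagram is $(a^k)$, by Lemma \ref{L:rigid}. After the next step it is $(a^k,x)$ for some $x$. Put $\beta=b-2k\geq2$. By \eqref{E:w}, with $u=a-x$, the condition $c_{k+1}=2n_{k+1}=\sum_id_ia_i\beta_i$ reads
\[ \sum_id_i\,x_i(a_i-\beta_i-x_i)=0. \]
For $0\leq x\leq a$, the number $x(a-\beta-x)$ is either $0$ or at least $a/2$ in absolute value. By ($*$), each $x_i$ is $0$ or $a_i-\beta_i$. Moreover, some $x_i$ is positive, since $\tau_{k+1}$ has positive degree.

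Call a diagram $(a^h,x)$, with $\beta=b-2h$, {\em special} if
\[ x\in\{m,\ a-\beta+2-m\}\qquad\text{for some $m$ with $2\leq m\leq2h+2$.} \]
The diagrams with $x=a-\beta$ just found are special, with $m=2$. We claim that, as long as $\beta\geq2$, each later step takes $(a^h)$ to $(a^{h+1})$, and takes a special diagram $(a^h,x)$ to a special diagram $(a^{h+1},y)$.

For the diagram $(a^h)$, the number $w=u(a+\beta-u)$ is at least $a$ unless $u=0$. For a special diagram, we have $g(x)=g(m)\leq ma$. In the notation of \eqref{E:w}, put
\[ u_0=\min(u,\,a+\beta-u)\qquad\text{and}\qquad y_0=\min(y,\,a-\beta+2-y). \]
These are nonnegative, and
\[ w=u_0(a+\beta-u_0)+g(y_0)-g(m). \]
The first two terms are nonnegative and increase with $u_0$ and $y_0$. So if $u_0>m$ or $y_0>m$, then $w\geq a-O(1)$. Otherwise $w=(u_0+y_0-m)a+O(1)$. Thus $|w|\geq a/2$ unless $u_0+y_0=m$, and in that case
\[ w=u_0(2\beta-2+2y_0), \]
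which is nonnegative and $O(1)$.

Since the step has weight $0$, observation ($*$) shows that $w=0$ in every block. Hence $u=0$ in every block, and $y_0=m$ for a special diagram. So $y=m$ or $y=a-(\beta-2)+2-(m+2)$, and the new diagram is special. This proves the claim.

Now consider a block in which one of the chains has become special. Its two diagrams always have the same number $h$ of full rows. As long as $\beta\geq2$, they have fewer than $2ah+2a\leq ab$ boxes in total. So by \eqref{E:full}, the sequence continues until $\beta=0$. At that point both diagrams contain $(a^{b/2})$, and the special one has a further nonempty row. This contradicts \eqref{E:overlap}.

Thus (b) holds, and $\pi(\psi)$ is distinguished.

\vskip 5pt
\noindent{\bf \underline{Parameters of good parity}}
\vskip 5pt

Number the blocks so that $a_1\leq a_2\leq\cdots$. Choose $a_i^\sharp\geq a_i$ with $a_i^\sharp\equiv a_i\pmod2$ satisfying \eqref{E:spaced}. The theorem holds for the parameter with these values. We lower $a_1^\sharp$ to $a_1$ in steps of $2$, then $a_2^\sharp$ to $a_2$, and so on.

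Consider one step, from $\psi^+$ to $\psi^-$, in which the block $\rho\boxtimes S_{a+2}\boxtimes S_b$ is replaced by $\rho\boxtimes S_a\boxtimes S_b$. We assume that $\pi(\psi^+)$ is distinguished, and must show that $\pi(\psi^-)$ is. The first column of the block being lowered has the exponents $B,B+1,\dots,A$, where
\[ B=(a+2-b)/2\qquad\text{and}\qquad A=(a+b)/2. \]
Any other block $\rho'\boxtimes S_{a'}\boxtimes S_{b'}$ is either {\em small}, with $a'\leq a$, or {\em large}, with $(a'-b')/2>A+1$.

We make a remark on diagrams. In any block with $a'$ columns, let $B'$ be the exponent of the box $(1,1)$ and $A'$ the largest exponent, so that $A'+B'+1=a'$. A nonempty Young diagram contains the box $(1,1)$. Hence:
\begin{itemize}
\item[($**$)] if a Young diagram in this block has all its exponents in $[B_0,A_0]$ and contains the exponent $A_0$, then $B'\leq A_0$ and $a'\geq A_0+B_0+1$.
\end{itemize}

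We first construct an embedding
\begin{equation}\label{E:embed}
\pi(\psi^+)\hookrightarrow\rho\nu^B\times\rho\nu^{B+1}\times\cdots\times\rho\nu^A\times L_{\psi^-}\rtimes1.
\end{equation}
Write $L_{\psi^+}=L_1^+\times L_2$ and $L_{\psi^-}=L_1^-\times L_2$, where $L_2$ comes from the large blocks. The Zelevinsky segments of $L_1^-$ have their upper ends in $[-a/2,a/2-1]$. Those of $L_1^+$ are the same ones, together with $[B,a/2]$ and $[-A,-a/2-1]$. Ordering the segments by their upper ends, we obtain from \cite{Z}
\[ \pi(\psi^+)\hookrightarrow Z[B,a/2]\times L_1^-\times Z[-A,-a/2-1]\times L_2\rtimes1. \]
Embed the two representations $Z[\cdot,\cdot]$ into products of supercuspidal representations. For $a/2+1\leq z\leq A$, we have the following facts.
\begin{itemize}
\item $\rho\nu^{\pm z}\times L_2$ is irreducible, by Lemma \ref{L:Speh}(c).
\item $\rho\nu^{-z}\rtimes1\cong\rho\nu^z\rtimes1$, since $z>1$ and these are irreducible \cite{Go}.
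\item $\rho\nu^z$ commutes with $L_1^-$ and with the factors $\rho\nu^{-z'}$, since all their exponents are at most $z-2$.
\end{itemize}
For $z=a/2+1,\dots,A$ in turn, we may thus move $\rho\nu^{-z}$ to the far right, replace it by $\rho\nu^z$, and move it back to the left of $L_1^-$. This gives \eqref{E:embed}.

By \eqref{E:embed}, $\pi(\psi^+)\hookrightarrow\xi\rtimes\sigma$ for irreducible $\xi$ and $\sigma$, where $\xi$ has the cuspidal support $\rho\nu^B,\dots,\rho\nu^A$. Consider any chains attached to a sequence which begins with $\xi$. By ($**$), the exponent $A$ can come only from the block being lowered. A diagram in that block which contains $A$ contains the whole first column. So the first step of each chain removes exactly this column.

It follows that $\xi=Z[B,A]$. On deleting the first column from all the diagrams of this block, we also see that $\sigma$ is $\psi^-$-bounded.

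Now $\pi(\psi^+)$ is a quotient of $Z[-A,-B]\rtimes\sigma$, which is therefore distinguished. Apply Lemma \ref{L:induced}(ii). The representations $\tau_1,\tau_2,\tau_3$ there correspond to consecutive pieces of $[-A,-B]$, in increasing order.
\begin{itemize}
\item If $k_1>0$, then $\tau_1=Z[-A,z]$ with $z\leq-B\leq A$. So $e(\tau_1)\leq0$, contradicting $e(\tau_1)=k_1$.
\item If $k_1=0$ and $k_2>0$, then $\tau_2=Z[-A,z]$ with $z\leq-B$, and $Z[1-z,A+1]\otimes\sigma'$ occurs in $\sigma$. By ($**$), with $B_0=B+1$ and $A_0=A+1$, the parameter $\psi^-$ has a block which is not large and has at least $a+4$ columns. There is no such block.
\end{itemize}
Hence $k_1=k_2=0$, and $\sigma$ is distinguished. By Theorem \ref{T:necessary}, $\sigma=\pi(\psi^-)$. This completes the step.

\vskip 5pt
\noindent{\bf \underline{General parameters}}
\vskip 5pt

Write $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$ with $\psi_0$ of good parity. The representation $u(\psi_1)$ is distinguished by \cite{OS1}, and $\pi(\psi_0)$ is distinguished by the previous case. By Lemma \ref{L:induced}(i), $u(\psi_1)\rtimes\pi(\psi_0)$ has a distinguished irreducible constituent. This constituent lies in $\Pi_\psi$ by Theorem \ref{T:Mok}(iii). By Corollary \ref{C:bounded} and Theorem \ref{T:necessary}, it is $\pi(\psi)$. Theorem \ref{T:exist} is proved. \qed

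\section{\bf Some Corollaries}

\begin{Cor}\label{C:tempered}
For $n\geq1$, no irreducible tempered representation of $G_n$ is distinguished.
\end{Cor}

\begin{proof}
If $\pi$ is distinguished, Theorem \ref{T:chain} gives some $\tau\otimes\sigma$ occurring in $\pi$ with $e(\tau)=j-2n<0$. If $\pi$ is tempered, Casselman's criterion gives $e(\tau)\geq0$.
\end{proof}

\begin{Cor}\label{C:packet}
A member $\pi$ of $\Pi_\psi$ is distinguished if and only if $\psi$ is even and $\pi=\pi(\psi)$.
\end{Cor}

\begin{proof}
Combine Corollary \ref{C:bounded} with Theorems \ref{T:necessary} and \ref{T:exist}.
\end{proof}

\begin{Cor}[The conjecture of Dijols--Prasad]\label{C:DP}
The $L$-packet $\Pi_{\phi_\psi}$ has an $\Sp_{2n}(F)$-distinguished member if and only if $u(\psi)$ is $\Sp_{2n}(E)$-distinguished.
\end{Cor}

\begin{proof}
By Corollary \ref{C:packet}, the first condition holds exactly when $\psi$ is even. By \cite{OS1,OS2,OS3}, so does the second.
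\end{proof}

These three corollaries prove Theorem \ref{T:summary}.

\appendix
\section{\bf The Klingen filtration}

We prove Proposition \ref{P:jacquet}. The orbit decomposition is that of \cite{DP}. What we add is the action of the torus and the homology needed for part (ii).

For $1\leq m\leq n$, view $W_m$ as the span of the last $m$ pairs of basis vectors. Let $Q_m\subset G_m$ be the stabilizer of its first basis vector $v_{n-m+1}$. Then
\[ Q_m=G_{m-1}\ltimes U_m\qquad\text{and}\qquad R_m=Q_m\cap H_m=H_{m-1}\ltimes U'_m, \]
where $U_m$ is a Heisenberg group and $U_m'=U_m\cap H_m$. Both $U_m$ and $U'_m$ contain the long root subgroup. Their quotients by it are $W_{m-1}\otimes E$ and $W_{m-1}$ respectively.

Fix a nontrivial character $\psi_F$ of $F$ and a nonzero element $\eta\in E$ of trace zero. Let $h$ be the skew-Hermitian form. The characters of $W_{m-1}\otimes E$ are the
\[ \chi_w(u)=\psi_F\big(\operatorname{tr}_{E/F}(\eta\,h(u,w))\big),\qquad w\in W_{m-1}\otimes E, \]
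and $\chi_w$ is trivial on $W_{m-1}$ exactly when $w\in W_{m-1}$. So the dual group of $U_m/U'_m$ is $W_{m-1}$. For $m\geq2$, the group $H_{m-1}$ has two orbits on it, represented by $0$ and $v_{n-m+2}$. The stabilizers of the latter vector in $H_{m-1}$ and $G_{m-1}$ are $R_{m-1}$ and $Q_{m-1}$.

Put $\Phi^0=\Pi$. For $1\leq j<n$, let $\Phi^j$ be the space of $(U_{n-j+1},\chi_{v_{j+1}})$-coinvariants of $\Phi^{j-1}$, and put $\Phi^n=0$. For $j<n$, the space $\Phi^j$ carries an action of $Q_{n-j}$. It also carries an action of $t_{j+1}$, which fixes the $j$ characters used so far.

Regard $(\Phi^{j-1})_{U'_{n-j+1}}$ as a sheaf on $W_{n-j}$, as in \cite{BZ}. The two orbits give an exact sequence, equivariant for $H_{n-j}$ and $t_j$:
\[ 0\longrightarrow\ind_{R_{n-j}}^{H_{n-j}}\Phi^j\longrightarrow(\Phi^{j-1})_{U'_{n-j+1}}\longrightarrow(\Phi^{j-1})_{U_{n-j+1}}\longrightarrow0. \]
The last term is $D^j\Pi$, except that it is unnormalized. So the action of $t_j$ on it is multiplied by $|\varpi|^{j(2n-j)}$.

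Put $\mathcal A^j_i=\HH_i(R_{n-j+1},\Phi^{j-1})$ for $1\leq j\leq n$, and $\mathcal A^{n+1}_i=0$. Coinvariants under unipotent groups are exact, and $R_{n-j}$ and $H_{n-j}$ are unimodular. By Shapiro's lemma, we get a long exact sequence
\begin{equation}\label{E:long}
\cdots\longrightarrow\mathcal A_i^{j+1}\longrightarrow\mathcal A_i^j\longrightarrow\HH_i(H_{n-j},D^j\Pi)\longrightarrow\mathcal A^{j+1}_{i-1}\longrightarrow\cdots.
\end{equation}

We now track the torus. The elements $t_j$ and $t_{j+1}$ differ by an element of $H_{n-j}$, so they act in the same way on $H_{n-j}$-homology. The element $t_j$ acts on $U_{n-j+1}/U'_{n-j+1}$ by $\varpi$, and hence on the dual group $W_{n-j}$ by $\varpi^{-1}$. Thus $t_{j+1}$ fixes the base point $v_{j+1}$ and has Jacobian $|\varpi|^{-2(n-j)}$ on $W_{n-j}$. Shapiro's isomorphism is induced by integration over $W_{n-j}\smallsetminus\{0\}$. The first map in \eqref{E:long} therefore intertwines $|\varpi|^{-2(n-j)}t_{j+1}$ with $t_j$.

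Since $\sum_{s=1}^{j-1}2(n-s)=(j-1)(2n-j)$, the operators
\[ T_j=|\varpi|^{-(j-1)(2n-j)}\,t_j\quad\text{on $\mathcal A_i^j$} \]
are compatible with \eqref{E:long}, and $T_1=t_1$. On the part of $D^j\Pi$ which comes from $\tau\otimes\sigma$, the eigenvalue of $T_j$ has absolute value $|\varpi|^c$, where
\[ c=e(\tau)+j(2n-j)-(j-1)(2n-j)=e(\tau)-j+2n. \]
By descending induction on $j$, the operator $T_j$ on each $\mathcal A^j_i$ is killed by a nonzero polynomial. Applying $[c]$ to \eqref{E:long} gives exact sequences
\[ \HH_1(H_{n-j},D^j_c\Pi)\longrightarrow\mathcal A_0^{j+1}[c]\longrightarrow\mathcal A_0^j[c]\longrightarrow(D^j_c\Pi)_{H_{n-j}}\longrightarrow0. \]
As $\mathcal A_0^1=\Pi_{R_n}$ and $\mathcal A_0^{n+1}=0$, both parts of Proposition \ref{P:jacquet} follow. \qed

\end{document}
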